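\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{\w_1^{\textup{ck}}}
\newcommand{\leb}{\lambda}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Computing with higher weakly 2-random sequences}
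\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $\Pi^1_1$ sets can be computed by higher weakly 2-random sequences. That some non-hyperarithmetic $\Pi^1_1$ set can be so computed is equivalent to the separation of higher weak 2-randomness from $\Pi^1_1$-randomness, due to Bienvenu, Greenberg and Monin. We give a necessary and sufficient condition, in terms of the a priori probability of initial segments, which applies to all sets with compact approximations. When the condition holds, a suitable random oracle exists in every hyperdegree above that of Kleene's~$O$. We also characterise higher weak 2-randomness by the $\Pi^1_1$ sets that a sequence computes.
\end{abstract}

\maketitle

\section{Introduction}

One way to understand a randomness notion is to ask how much its members can know about enumerable sets. For Martin-L\"of (ML) random sequences, the answer shrinks as the tests get stronger. Such a sequence is difference random if and only if it does not compute~$\emptyset'$~\cite{FN}, and the c.e.\ sets computed by difference random sequences are exactly the $K$-trivial ones \cite{HNS,OW,DM}. It is Oberwolfach random if and only if it fails to compute some $K$-trivial set~\cite{OW}. By a theorem of Hirschfeldt and Miller (see \cite[\S5.3]{NiesBook}), it is weakly 2-random if and only if every c.e.\ set that it computes is computable.

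In higher randomness, developed by Hjorth and Nies~\cite{HN}, the $\Pi^1_1$ sets take the place of the c.e.\ sets. Bienvenu, Greenberg and Monin~\cite{BGM} showed that much of the theory survives if reductions are required to be continuous. We use their reducibility throughout: we say that $X$ \emph{computes} $B$ if $\Phi(X)=B$ for some $\Pi^1_1$ functional~$\Phi$, which need not be consistent on other oracles. They obtained the higher versions of the results on difference and Oberwolfach randomness.

Weak 2-randomness behaves differently. A sequence is \emph{higher weakly 2-random} if it lies in no null intersection of uniformly $\Pi^1_1$ open sets, and \emph{$\Pi^1_1$-random} if it lies in no null $\Pi^1_1$ set. Nies \cite[9.2.17]{NiesBook} asked whether these notions coincide. The separation theorem of \cite[\S5.4]{BGM} says that they do not. It is $\Pi^1_1$-randomness that satisfies the Hirschfeldt--Miller theorem: a higher ML-random sequence is $\Pi^1_1$-random if and only if every $\Pi^1_1$ set that it computes is hyperarithmetic (\cite{GM}, announced in~\cite{Blog}). So the separation theorem says precisely that \emph{some} non-hyperarithmetic $\Pi^1_1$ set is computed by a higher weakly 2-random sequence. In this paper we find all of these sets, and all hyperdegrees in which the separation occurs.

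\subsection{The margin of a set}

We recall two kinds of approximations from~\cite{BGM}. Let $\seq{f_s}_{s<\wock}$ be a $\wock$-computable approximation of a function~$f$. It is \emph{finite-change} if for each~$n$ the stages split into finitely many intervals on which $f_s(n)$ is constant; we then call $f$ a finite-change function. It is \emph{compact} if $\{f_s : s<\wock\}\cup\{f\}$ is compact. Every $\Pi^1_1$ set is finite-change, and every finite-change function has a compact approximation.

Let $\bmu$ be the optimal higher c.e.\ discrete measure, and let
\[ \cost(n)=\sum_{m\ge n}\bmu(m). \]
Let $\MM$ be the optimal higher c.e.\ continuous semi-measure, normalised to give the empty string the value~$1$. For $B\in 2^\w$ we write $d_B(n)=\MM(B\rest n)$. This tends to~$0$ if and only if $B$ is not hyperarithmetic. Our criterion compares $d_B$ with~$\cost$.

\begin{definition}
Suppose that $B$ is not hyperarithmetic. Let $f_B(j)$ be the least~$n$ such that $d_B(n)\le 2^{-j}$. The \emph{margin} of~$B$ is the function
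\[ \rho_B(j)=\inf\left\{ \frac{d_B(n)}{\cost(n)} \,:\, n\ge f_B(j)\right\}. \]
A function $\rho\colon\w\to[0,\infty)$ is \emph{escaping} if for every finite-change function~$g$ we have $\rho(j)>g(j)$ for some~$j$ (equivalently, for infinitely many~$j$). It is \emph{dominant} if for every such~$g$ we have $\rho(j)>g(j)$ for all but finitely many~$j$.
\end{definition}

The following is our main result.

\begin{theorem}\label{thm:main}
The following are equivalent for a non-hyperarithmetic $B\in2^\w$:
\begin{enumerate}
\item $B$ has a compact approximation and is computed by some higher weakly 2-random sequence.
\item The margin of $B$ is escaping.
\item $B$ is higher $K$-trivial, and every hyperdegree above that of~$O$ contains a higher weakly 2-random sequence which computes~$B$.
\end{enumerate}
\end{theorem}

In particular, a non-hyperarithmetic $\Pi^1_1$ set is computed by a higher weakly 2-random sequence if and only if its margin is escaping.

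Neither the hyperdegrees in~(3) nor the approximations in~(1) can be relaxed. Any oracle computing a non-hyperarithmetic higher $K$-trivial set is hyperarithmetically above~$O$. Each class of approximations in \cite[Figure~1]{BGM} that is not contained in the compact class includes the higher weakly 2-random sequence built in that paper. That sequence computes itself, and it is not higher $K$-trivial.

The criterion also explains why the phenomenon is absent from ordinary (``lower'') computability. There every $\Delta^0_2$ function is finite-change, and so no $\Delta^0_2$ set has an escaping margin.

\subsection{The gap between the two randomness notions}

Replacing escape by domination describes a second class of sets.

\begin{theorem}\label{thm:dominant}
The following are equivalent for a non-hyperarithmetic $B\in 2^\w$:
\begin{enumerate}
\item The margin of $B$ is dominant.
\item Every higher ML-random sequence which is not higher weakly 2-random computes~$B$.
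\item Every finite-change higher ML-random sequence computes~$B$.
\end{enumerate}
Some non-hyperarithmetic $\Pi^1_1$ set satisfies these conditions.
\end{theorem}

Together, the two theorems give a new proof of the separation theorem. We obtain it in the following strong form.

\begin{corollary}\label{cor:separation}
A hyperdegree contains a higher weakly 2-random sequence which is not $\Pi^1_1$-random if and only if it lies above the hyperdegree of~$O$. The sequence can be chosen to compute every set satisfying condition~(2) of Theorem~\ref{thm:dominant}.
\end{corollary}

This complements the theorem of Chong and Yu~\cite{CY} that each of these hyperdegrees contains a higher ML-random sequence which is not higher weakly 2-random.

It is remarked in \cite[\S7]{BGM} that higher weak 2-randomness appears to lack a description in the style of Hirschfeldt and Miller. Margins provide one.

\begin{theorem}\label{thm:HM}
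A higher ML-random sequence is higher weakly 2-random if and only if every non-hyperarithmetic $\Pi^1_1$ set that it computes has an escaping margin.
\end{theorem}

Finally we consider computing several sets at once.

\begin{theorem}\label{thm:joins}
Let $\mathcal B$ be a collection of sets with compact approximations, each computed by some higher weakly 2-random sequence.
\begin{enumerate}
\item If $\mathcal B$ is closed under join, then a single higher weakly 2-random sequence computes all members of~$\mathcal B$.
\item Without closure under join this can fail, even if $\mathcal B$ consists of two $\Pi^1_1$ sets.
\end{enumerate}
\end{theorem}

By (2), the sets with escaping margins are not closed under join. So they properly contain the sets with dominant margins.

\subsection{Earlier work and methods}

Several of our tools are adaptations. The necessity of the criterion is proved with the hungry sets of Hirschfeldt, Nies and Stephan~\cite{HNS}, using the treatment of overlaps from \cite[\S4.2]{BGM}. For sufficiency we force with $\Sigma^1_1$ closed sets, as in Monin~\cite{Monin}. Sequences generic for his forcing are $\Pi^1_1$-random, so the work lies in finding a suitable smaller class of conditions.

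The function $d_B$ is related to the cost function that Greenberg, Miller, Nies and Turetsky~\cite{GMNT} attach to a $K$-trivial set. The enumeration strategy in Section~\ref{sec:examples} is modelled on the construction of smart sets in \cite{OW,GMNT}. Condition~(3) of Theorem~\ref{thm:dominant} parallels the description of strong jump-traceability by Greenberg, Hirschfeldt and Nies~\cite{GHN}, and our use of a Demuth-style test to derive (1) from~(3) follows an idea of Nies~\cite{Nies12}.

\section{Preliminaries}

We assume familiarity with higher computability~\cite{Sacks}. Constructions run for $\wock$ many stages, and a subscript~$s$ denotes the state of an object at the beginning of stage~$s$. A construction with countably many tasks attends to one task at each stage, and to each task at unboundedly many stages. We fix an injective $\wock$-computable function $p\colon\wock\to\w$. Lebesgue measure is denoted by~$\leb$, and $\le^\times$ means inequality up to a positive multiplicative constant. Tests for higher weak 2-randomness are assumed to be nested. For a functional~$\Phi$, the set $\Phi^{-1}[\beta]$ consists of the oracles to which some axiom of~$\Phi$ with output extending~$\beta$ applies.

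The semi-measure $\MM$ is obtained in the usual way. Given uniformly higher left-c.e.\ reals $m(\beta)$, at stage~$s$ take the least semi-measure above~$m_s$, and keep it if its total mass is at most~$1$. Then take a weighted sum over all~$m$.

Suppose that $\inf_n d_B(n)>0$. Choose a rational~$r$ and a number~$n_0$ such that $r<d_B(n)<2r$ for all $n\ge n_0$. The extensions~$\beta$ of $B\rest{n_0}$ with $\MM(\beta)>r$ are then exactly the initial segments of~$B$ of length at least~$n_0$, so $B$ is hyperarithmetic. The converse is clear.

A set $B$ is \emph{higher $K$-trivial} if $\bmu(B\rest n)\ge^\times\bmu(n)$. A set is \emph{higher $B$-c.e.} if it is the $B$-section of a $\Pi^1_1$ enumeration operator; this gives higher $B$-ML-tests and higher $B$-c.e.\ measures. We use the following results of~\cite{BGM}, numbered as in the arXiv version.

\begin{fact}\label{fact}\
\begin{enumerate}
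\item[(a)] If $X$ computes $B$, then $\Phi(X)=B$ for some $\Pi^1_1$ functional $\Phi$ such that $\leb(\Phi^{-1}[\beta])\le^\times\MM(\beta)$ \textup{(Lemma~3.3)}.
\item[(b)] $X\oplus Y$ is higher ML-random if and only if $X$ is higher ML-random and $Y$ is higher $X$-ML-random \textup{(Theorem~1.4)}.
\item[(c)] $B$ is higher $K$-trivial if and only if every higher ML-random sequence is higher $B$-ML-random, if and only if some higher $B$-ML-random sequence computes~$B$ \textup{(Theorem~1.5)}.
\item[(d)] If $B$ is higher $K$-trivial, then $B$ is finite-change, hence Turing reducible to~$O$, and $\nu\le^\times\bmu$ for every higher $B$-c.e.\ discrete measure~$\nu$ \textup{(Section~4)}.
\item[(e)] A non-hyperarithmetic higher $K$-trivial set $B$ has a \emph{collapsing} approximation $\seq{B_s}$: the stages $\min\{s: B\rest n\prec B_s\}$, for $n<\w$, are cofinal in~$\wock$ \textup{(Proposition~4.1)}.
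\item[(f)] Every finite-change function has a compact approximation \textup{(Lemma~1.14)}.
\end{enumerate}
\end{fact}

Recall that $\w_1^X>\wock$ if and only if $O\le_h X$, and that a $\Delta^1_1$-random sequence $X$ is $\Pi^1_1$-random if and only if $\w_1^X=\wock$~\cite{CNY}. If $X$ computes~$B$ then $B\le_h X$. So by~(e), a sequence which computes a non-hyperarithmetic higher $K$-trivial set is hyperarithmetically above~$O$ and is not $\Pi^1_1$-random.

\subsection{Finite-change functions}

A function $g\colon\w\to\w$ is \emph{higher left-c.e.} if the relation $n<g(j)$ is~$\Pi^1_1$.

\begin{lemma}\label{lem:fc}\
\begin{enumerate}
\item[(a)] Every higher left-c.e.\ function is finite-change. Every finite-change function is bounded by a non-decreasing higher left-c.e.\ function.
\item[(b)] The finite-change functions include the computable functions and the $\Pi^1_1$ sets, and are closed under composition and primitive recursion.
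\item[(c)] Suppose that the reals $b_n$ are uniformly higher left-c.e.\ and decrease to~$0$. Then the least $n$ with $b_n\le 2^{-j}$ is a higher left-c.e.\ function of~$j$.
\item[(d)] Suppose that the reals $a_{x,n}\ge 0$ are uniformly higher left-c.e.\ and increase with~$n$ to a finite limit~$a_x$. Then there is a higher left-c.e.\ function $L$ such that $a_x-a_{x,L(x,j)}\le 2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a bounded non-decreasing approximation is finite-change. Conversely, if $\seq{f_s}$ is finite-change then $\max\{f_s(i): i\le j,\ s<\wock\}$ is finite and higher left-c.e.\ in~$j$.

For (b), apply the given definition to the approximations at each stage. Since each entry of an approximation takes finitely many values, each value of the new function depends, over all stages, on only finitely many entries.

Part (c) is immediate. For (d), for each $r<\w$ search for some $n$ with $a_{x,n}>r2^{-j}$. Only finitely many of these searches succeed. Let $L(x,j)$ be the largest number found, or $0$ if there is none.
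\end{proof}

The next lemma is a variant of \cite[Proposition~5.2]{BGM}.

\begin{lemma}\label{lem:tests}
Suppose that $B$ has a compact approximation, that $u$ is finite-change, and that the sets $G_{j,\beta}$ are uniformly higher effectively open. If $\leb(G_{j,B\rest{u(j)}})\le 2^{-j}$ for all~$j$, then $\bigcap_j G_{j,B\rest{u(j)}}$ contains no higher weakly 2-random sequence.
\end{lemma}

\begin{proof}
Replace $G_{j,\beta}$ by the union of those of its stage approximations which have measure at most $2^{-j}$. This does not affect the sets in the statement, and now $\leb(G_{j,\beta})\le 2^{-j}$ for all~$\beta$. Take compact approximations $\seq{B_s}$ and $\seq{u_s}$, and let
\[ U_k=\bigcup_{s<\wock}\ \bigcap_{j<k} G_{j,B_s\rest{u_s(j)}}. \]
These sets are uniformly higher effectively open, and they contain the given intersection.

The pairs $(B_s,u_s)$ lie in a countable compact set~$\mathcal K$. Let $X\in\bigcap_k U_k$, and choose a stage $s_k$ witnessing that $X\in U_k$. Some subsequence of the pairs $(B_{s_k},u_{s_k})$ converges to a pair $(Y,v)\in\mathcal K$, and then $X\in\bigcap_j G_{j,Y\rest{v(j)}}$. So $\bigcap_k U_k$ is covered by countably many null sets.
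\end{proof}

In some circumstances the margin can be replaced by the simpler function~$f_B$.

\begin{lemma}\label{lem:rate}
Suppose that $B$ is not hyperarithmetic.
\begin{enumerate}
\item[(a)] If $\rho_B$ is escaping (dominant), then so is $f_B$.
\item[(b)] If $d_B\ge^\times\sqrt{\cost}$ and $f_B$ is escaping (dominant), then so is $\rho_B$.
\item[(c)] If $f_B$ is dominant, then $d_B(n)\ge^\times b_n$ whenever the reals $b_n$ are uniformly higher left-c.e.\ and decrease to~$0$. In particular, $\rho_B$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), since $\cost(n)\ge^\times 2^{-n}$ we have $\rho_B(j)\le 1/\cost(f_B(j))\le^\times 2^{f_B(j)}$.

For (b), there is a rational $\epsilon>0$ with $\rho_B(j)\ge\epsilon\,\cost(f_B(j))^{-1/2}$. Given a finite-change~$g$, Lemma~\ref{lem:fc} gives a finite-change $g'$ with $\epsilon\,\cost(g'(j))^{-1/2}>g(j)$. Then $f_B(j)>g'(j)$ implies $\rho_B(j)>g(j)$.

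For (c), let $g(j)$ be the least $n$ with $b_n\le 2^{-j}$. Given a large~$n$, take $j$ such that $2^{-j-1}<d_B(n)\le 2^{-j}$. Then $n\ge f_B(j)>g(j)$, so $b_n\le 2^{-j}<2d_B(n)$. For the last assertion, take $b_n=\sqrt{\cost(n)}$ and use~(b).
\end{proof}

\subsection{Hungry sets}

We isolate the part of the argument of \cite[\S4.2]{BGM} that we need.

\begin{lemma}\label{lem:hungry}
Let $V_i$ be uniformly higher effectively open sets, and let $a_i\ge0$ be uniformly higher left-c.e.\ reals. Uniformly in these data we can enumerate higher effectively open sets $H_i\subseteq V_i$, for which there are pairwise disjoint Borel sets $F_i\subseteq H_i$, such that:
\begin{enumerate}
\item[(a)] $\leb(H_i)\le 2a_i$ for all $i$, and $\sum_i\leb(H_i)\le 2$;
\item[(b)] if $V_i\not\subseteq\bigcup_k H_k$ then $\leb(F_i)=a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tasks are the pairs $(i,\s)$ of a number and a string. Suppose that stage~$s$ attends to $(i,\s)$, that $[\s]\subseteq V_{i,s}$, and that $\leb(F_{i,s})+2^{-|\s|}\le a_{i,s}$. The set $F=[\s]\setminus\bigcup_k H_{k,s}$ is closed and hyperarithmetic. Find a clopen set $E$ such that $F\subseteq E\subseteq[\s]$ and $\leb(E\setminus F)\le 2^{-p(s)-1-|\s|}$. Add $F$ to~$F_i$ and $E$ to~$H_i$. At limit stages take unions.

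The sets $F_i$ are pairwise disjoint, and $\leb(F_i)\le a_i$. The excess $\leb(E\setminus F)$ at stage~$s$ is at most $2^{-p(s)-1}\min\{1,a_i\}$. Since $p$ is injective, (a) follows.

Suppose that $\leb(F_i)<a_i$, and let $X\in V_i$. If $\s\prec X$ is long enough, then we act at every sufficiently late stage which attends to $(i,\s)$. After such a stage $[\s]\subseteq\bigcup_k H_k$. This proves~(b).
\end{proof}

We write $V[a]$ for the result of applying the lemma to a single set~$V$ and a single real~$a$. Thus $V[a]\subseteq V$ and $\leb(V[a])\le 2a$, and either $V[a]=V$ or $\leb(V[a])\ge a$. In particular $V[a]=V$ if $\leb(V)<a$.

\subsection{Computing $K$-trivial sets}

All of our reductions come from the following lemma; compare \cite[Proposition~2.14]{GMN}.

\begin{lemma}\label{lem:decode}
Let $B$ be higher $K$-trivial. Suppose that the sets $C_\beta$, for $\beta\in2^{<\w}$, are uniformly higher effectively open, that $C_\gamma\subseteq C_\beta$ whenever $\beta\preceq\gamma$, and that $\leb(C_\beta)\le^\times\MM(\beta)$. Then every higher ML-random $X\in\bigcap_n C_{B\rest n}$ computes~$B$.
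\end{lemma}

\begin{proof}
Let $\beta_n$ be $B\rest{n+1}$ with its last bit flipped. These strings form an antichain, so $\sum_n\leb(C_{\beta_n})\le 2^k$ for some~$k$. Let $U_m$ be the set of sequences which lie in at least $2^{m+k}$ of the sets~$C_{\beta_n}$. Then $\seq{U_m}$ is a higher $B$-ML-test. By Fact~\ref{fact}(c), there is some $n_0$ such that $X\notin C_{\beta_n}$ for all $n\ge n_0$.

So if $\beta\succeq B\rest{n_0}$, then $X\in C_\beta$ if and only if $\beta\prec B$. Hence $X$ computes $B$ by the functional $\{(\s,\beta): \beta\succeq B\rest{n_0},\ [\s]\subseteq C_\beta\}$.
\end{proof}

\section{Margins and $K$-triviality}

We first prove the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main}. We feed hungry sets from the oracles computing initial segments of~$B$. The appetites may be multiplied by any finite-change factor, provided that feeding starts at a large enough length.

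\begin{proposition}\label{prop:necessity}
Suppose that $B$ is not hyperarithmetic, has a compact approximation, and is computed by a higher weakly 2-random sequence~$X$. Then $\rho_B$ is escaping.
\end{proposition}

\begin{proof}
By Fact~\ref{fact}(a), fix $\Phi$ and $k$ such that $\Phi(X)=B$ and $\leb(\Phi^{-1}[\beta])\le 2^k\MM(\beta)$ for all~$\beta$. Let $g$ be finite-change, and let
\[ R(j)=2^k\bigl(g(j+k+4)+1\bigr). \]
By Lemma~\ref{lem:fc} there is a finite-change function $N$ with $R(j)\,\cost(N(j))\le 2^{-j-3}$.

For any three numbers $j,R,N$, apply Lemma~\ref{lem:hungry} to the sets $V_\beta=\Phi^{-1}[\beta]$ and the reals
\[ a_\beta=\begin{cases} 0 & \text{if } |\beta|<N,\\ 2^{-j-3} & \text{if } |\beta|=N,\\ R\,\bmu(|\beta|) & \text{if } |\beta|>N. \end{cases} \]
Let $H^j_\beta$ and $F^j_\beta$ be the sets obtained for $j,R(j),N(j)$. We have $\sum_\beta\leb(H^j_\beta)\le2$. So by parts (b) and~(d) of Lemma~\ref{lem:fc}, there is a finite-change function $L$ such that $\sum_{|\beta|>L(j)}\leb(H^j_\beta)\le 2^{-j-1}$. Let
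\[ G_j=\bigcup_{\beta\preceq B\rest{L(j)}}H^j_\beta\ \cup\bigcup_{|\beta|>L(j)}H^j_\beta. \]
The first union has measure at most $2\bigl(2^{-j-3}+R(j)\cost(N(j))\bigr)\le 2^{-j-1}$, so $\leb(G_j)\le 2^{-j}$. Let $u(j)\ge L(j)$ be a code for the triple $(R(j),N(j),L(j))$. An index for $G_j$ can be computed from $j$ and $B\rest{u(j)}$. By Lemma~\ref{lem:tests}, there is some $j$ with $X\notin G_j$.

If $\beta\nprec B$ then $X\notin V_\beta$. It follows that $X$ lies in none of the sets $H^j_\beta$. But $X\in V_{B\rest m}$ for all~$m$, and so $\leb(F^j_{B\rest m})=a_{B\rest m}$ for all~$m$. The sets $F^j_{B\rest m}$, for $m\ge n$, are disjoint subsets of $\Phi^{-1}[B\rest n]$. Therefore
\[ 2^k d_B(N(j))\ge 2^{-j-3}, \qquad\text{and}\qquad 2^k d_B(n)\ge R(j)\,\cost(n)\ \text{ for all } n>N(j). \]
Let $j'=j+k+4$. The first inequality shows that $f_B(j')>N(j)$. The second then gives $\rho_B(j')\ge g(j')+1$.
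\end{proof}

Next we show that a single large value of the margin implies higher $K$-triviality. No approximation of~$B$ is assumed.

\begin{proposition}\label{prop:trivial}
There is a constant $b$ such that every non-hyperarithmetic set~$B$ with $\rho_B(j)>b4^j$ for some~$j$ is higher $K$-trivial. In particular, every set with an escaping margin is higher $K$-trivial.
\end{proposition}

\begin{proof}
Uniformly in $j$ we enumerate weights $\nu_j(\beta)$ on strings. Write $S_j(\gamma)=\sum_{\beta\succeq\gamma}\nu_j(\beta)$. The tasks are the pairs $(\beta,\delta)$ of a string and a positive rational. At a stage~$s$ which attends to $(\beta,\delta)$, we add $\delta$ to $\nu_j(\beta)$ if, after the addition:
\begin{itemize}
\item $\nu_j(\beta)\le\bmu_s(|\beta|)$; and
\item for every $\gamma\preceq\beta$, either $\MM_s(\gamma)>2^{-j}$ or $S_j(\gamma)\le\MM_s(\gamma)$.
\end{itemize}
At limit stages we take suprema. In the end $\nu_j(\beta)\le\bmu(|\beta|)$ for all~$\beta$, and $S_j(\gamma)\le\MM(\gamma)$ whenever $\MM(\gamma)\le 2^{-j}$.

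At each length, at most $2^j$ strings satisfy $\MM(\beta)>2^{-j}$. So these strings carry total weight at most~$2^j$. Every other string extends a minimal $\gamma$ with $\MM(\gamma)\le2^{-j}$. These minimal strings form an antichain, so their extensions carry total weight at most~$1$. Hence $\nu_j$ has total mass at most $2^{j+1}$, and
\[ n\mapsto\sum_j 4^{-j-1}\sum_{|\beta|=n}\nu_j(\beta) \]
is a higher c.e.\ discrete measure. By the optimality of $\bmu$, there is a constant $b$ such that $S_j(\gamma)\le b4^j\cost(|\gamma|)$ for all $j$ and~$\gamma$.

Suppose that $\rho_B(j)>b4^j$. Then every $\gamma\prec B$ satisfies either $\MM(\gamma)>2^{-j}$ or $S_j(\gamma)<\MM(\gamma)$. Let $\beta\prec B$. If $\nu_j(\beta)<\bmu(|\beta|)$, then for sufficiently small~$\delta$ we would add $\delta$ to $\nu_j(\beta)$ at every sufficiently late stage attending to $(\beta,\delta)$. This is impossible. So $\nu_j(B\rest n)=\bmu(n)$ for all~$n$, and therefore $\bmu(B\rest n)\ge^\times\bmu(n)$.
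\end{proof}

\section{Constructing higher weakly 2-random oracles}

We prove sufficiency for several sets at once. The join $\gamma_0\oplus\dots\oplus\gamma_i$ of sequences, or of strings of equal length, is formed by interleaving their bits.

\begin{proposition}\label{prop:sufficiency}
Let $1\le I\le\w$, and let $B^l$, for $l<I$, be non-hyperarithmetic sets. Suppose that for each $i<I$ the set $J^i=B^0\oplus\dots\oplus B^i$ has an escaping margin. Then some higher weakly 2-random sequence computes every~$B^l$. If $\bigoplus_{l<I}B^l\le_h O$, then such a sequence exists in every hyperdegree above that of~$O$.
\end{proposition}

By Proposition~\ref{prop:trivial} each $J^i$ is higher $K$-trivial, and hence so is each~$B^l$.

\subsection{Discussion}

Consider a single set~$B$. We want nested open sets $C_n=C_{B\rest n}$ as in Lemma~\ref{lem:decode}, and a higher weakly 2-random sequence in their intersection. To avoid tests we pass to smaller and smaller $\Sigma^1_1$ closed sets. Each of them must keep a fixed proportion of the measure~$d_B(n)$ inside~$C_n$, for all~$n$.

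The $q^{\text{th}}$ closed set $Q_q$ is allowed to move measure $2^{-q}d_B(n)$ from $C_{n-1}$ into~$C_n$. It selects oracles which appear to be in $Q_q$ at the first stage at which $B\rest n$ is seen. Since $B$ is higher $K$-trivial, the measure that leaves $Q_q$ afterwards is $O(2^q\cost(n))$. So $Q_q$ can sustain itself from the point at which $d_B(n)/\cost(n)$ stays above a multiple of~$4^q$. Until that point it has to live on measure moved by other closed sets.

Now suppose that $Q$ sustains itself, and that we want to remove a component of a test from~$Q$. While $d_B(n)>2^{-j}$, a component of measure a little below $2^{-j}$ cannot exhaust $Q\cap C_n$. The index~$q$ of the smaller closed set is a finite-change function of~$j$. As the margin is escaping, for some $j$ the smaller set becomes self-sustaining in time.

\subsection{Construction}

Let $\seq{Q_q}$ be an effective list of the higher effectively closed sets, with co-enumerations $\seq{Q_{q,s}}$. Fix a collapsing approximation of~$B^0$. For a string~$\beta$, let $t(\beta)$ be the first stage at which the approximation extends~$\beta$, if there is such a stage. When $t(\beta)$ is defined, we effectively find clopen sets $E_{q,\beta}\supseteq Q_{q,t(\beta)}$ with $\leb(E_{q,\beta}\setminus Q_{q,t(\beta)})\le 2^{-|\beta|}$. Otherwise $E_{q,\beta}=\emptyset$. The sets $E_{q,\beta}$ are uniformly higher effectively open.

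A \emph{label} is a number $x=\seq{q,\bar u}$ which codes an index $q$ and a non-empty tuple $\bar u=(u_0,\dots,u_i)$ of natural numbers. We use a computable coding for which $q\le x$.

By recursion on $|\beta|$ we define uniformly higher effectively open sets $C^{l,u}_\beta$, for $l,u<\w$. For the empty string, $C^{l,u}_\beta=2^\w$. Suppose that the sets have been defined for strings of length~$n$. For each label $x=\seq{q,\bar u}$ as above, and each tuple $\bar\gamma=(\gamma_0,\dots,\gamma_i)$ of strings of length $n+1$, let
\[ H^x_{\bar\gamma}=\Bigl(E_{q,\gamma_0}\cap\bigcap_{l\le i}C^{l,u_l}_{\gamma_l\rest n}\Bigr)\bigl[\,2^{-x}\MM(\gamma_0\oplus\dots\oplus\gamma_i)\,\bigr]. \]
For $\beta$ of length $n+1$, we enumerate into $C^{l,u}_\beta$ all the sets $H^x_{\bar\gamma}$ for which $l\le i$, $u_l=u$ and $\gamma_l=\beta$. If we see that $\MM(\beta)>2^{-u}$, we also enumerate all of~$2^\w$ into $C^{l,u}_\beta$.

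\subsection{Verification}

\begin{claim}\label{clm:decode}
For all $l<I$ and $u<\w$, every higher ML-random sequence in $\bigcap_n C^{l,u}_{B^l\rest n}$ computes~$B^l$.
\end{claim}

\begin{proof}
By construction, $C^{l,u}_\gamma\subseteq C^{l,u}_\beta$ when $\beta\preceq\gamma$. Also
\[ \leb(C^{l,u}_\beta)\le 2^u\MM(\beta)+2\sum_x 2^{-x}\sum_{\bar\gamma\,:\,\gamma_l=\beta}\MM(\gamma_0\oplus\dots\oplus\gamma_i), \]
where $x$ ranges over the labels with $i\ge l$. As a function of~$\beta$, the inner sum is a higher c.e.\ continuous semi-measure of total mass~$1$, uniformly in~$x$. Hence $\leb(C^{l,u}_\beta)\le^\times\MM(\beta)$, and Lemma~\ref{lem:decode} applies.
\end{proof}

\begin{claim}\label{clm:loss}
There is a constant $b$ such that $\leb(E_{q,B^0\rest n}\setminus Q_q)\le b2^q\cost(n)$ for all $q$ and~$n$.
\end{claim}

\begin{proof}
The stages $t_n=t(B^0\rest n)$ are non-decreasing and cofinal in~$\wock$. Let
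\[ \nu(n)=\sum_q 2^{-q-1}\leb(Q_{q,t_n}\setminus Q_{q,t_{n+1}}). \]
Then $\sum_n\nu(n)\le1$, and $\nu(n)$ is obtained from $B^0\rest{n+1}$ by a partial $\wock$-computable function. So $\nu$ is a higher $B^0$-c.e.\ discrete measure, and $\nu\le^\times\bmu$ by Fact~\ref{fact}(d). By cofinality,
\[ \leb(Q_{q,t_n}\setminus Q_q)\le 2^{q+1}\sum_{m\ge n}\nu(m)\le^\times 2^q\cost(n). \]
The additional error $2^{-n}$ is also bounded by a multiple of $\cost(n)$.
\end{proof}

For $i<I$ and a tuple $\bar u=(u_0,\dots,u_i)$, write
\[ d_i(n)=\MM(J^i\rest{(i+1)n}),\qquad C^{\bar u}_n=\bigcap_{l\le i}C^{l,u_l}_{B^l\rest n}. \]
A \emph{condition} is a pair $(Q,\bar u)$, with $Q$ higher effectively closed, such that
\[ \inf_n \frac{\leb(Q\cap C^{\bar u}_n)}{d_i(n)}>0. \]

\begin{claim}\label{clm:sustain}
Let $x=\seq{q,\bar u}$ be a label, with $\bar u$ of length $i+1\le I$. Suppose that $\leb(Q_q\cap C^{\bar u}_m)>0$, and that $d_i(n)\ge b2^{2x+1}\cost(n)$ for all $n>m$. Then $(Q_q,\bar u)$ is a condition.
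\end{claim}

\begin{proof}
Let $n>m$, let $\bar\gamma=(B^0\rest n,\dots,B^i\rest n)$, and let $H=H^x_{\bar\gamma}$. Then $H\subseteq C^{\bar u}_n$, and
\[ H=\bigl(E_{q,B^0\rest n}\cap C^{\bar u}_{n-1}\bigr)\bigl[2^{-x}d_i(n)\bigr]. \]
So either $H\supseteq Q_q\cap C^{\bar u}_{n-1}$, or $\leb(H)\ge 2^{-x}d_i(n)$. By Claim~\ref{clm:loss},
\[ \leb(H\setminus Q_q)\le b2^x\cost(n)\le 2^{-x-1}d_i(n). \]
In both cases,
\[ \leb(Q_q\cap C^{\bar u}_n)\ge\min\bigl\{\leb(Q_q\cap C^{\bar u}_{n-1}),\ 2^{-x-1}d_i(n)\bigr\}. \]
Let $\delta=\min\{\leb(Q_q\cap C^{\bar u}_m),2^{-x-1}\}$. The inequality $\leb(Q_q\cap C^{\bar u}_n)\ge\delta d_i(n)$ holds for $n\le m$, because the sets are nested and $d_i(n)\le1$. It follows for all~$n$ by induction, because $d_i$ is non-increasing.
\end{proof}

For $j\ge1$, let $m(i,j)$ be the greatest $n$ such that $d_i(n)>2^{-j}$. This tends to infinity with~$j$. The next claim is where the full strength of the hypothesis on margins is used.

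\begin{claim}\label{clm:escape}
Let $i<I$ and let $h$ be finite-change. There are infinitely many~$j$ with the following property. Whenever $\bar u$ has length $i+1$, $\seq{q,\bar u}\le h(j)$, and $\leb(Q_q\cap C^{\bar u}_{m(i,j)})>0$, the pair $(Q_q,\bar u)$ is a condition.
\end{claim}

\begin{proof}
Since $\bmu((i+1)n)\ge^\times\bmu(n)$, there is some $\epsilon>0$ with $\cost((i+1)n)\ge\epsilon\,\cost(n)$ for all~$n$. If $n>m(i,j)$ then $(i+1)n\ge f_{J^i}(j)$, and so $d_i(n)\ge\epsilon\,\rho_{J^i}(j)\,\cost(n)$. For infinitely many $j$ we have $\epsilon\,\rho_{J^i}(j)>b2^{2h(j)+1}$. For these~$j$, apply Claim~\ref{clm:sustain}.
\end{proof}

\begin{claim}\label{clm:extend}
There is a condition of the form $(2^\w,(u_0))$. Further, let $(Q,\bar u)$ be a condition, with $\bar u$ of length $i+1$.
\begin{enumerate}
\item[(a)] For every higher weak 2-test $\seq{U_n}$ there is some $n$ such that $(Q\setminus U_n,\bar u)$ is a condition.
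\item[(b)] For every $n$ there is a clopen set $E\subseteq C^{\bar u}_n$ such that $(Q\cap E,\bar u)$ is a condition.
\item[(c)] There are incomparable strings $\s_0,\s_1$, as long as we like, such that both $(Q\cap[\s_0],\bar u)$ and $(Q\cap[\s_1],\bar u)$ are conditions.
\item[(d)] If $i+1<I$, there is some $u$ such that $(Q,\bar u^\frown u)$ is a condition.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $k$ such that $\leb(Q\cap C^{\bar u}_n)\ge 2^{-k}d_i(n)$ for all~$n$. The set $P_j=Q\cap C^{\bar u}_{m(i,j)}$ then has measure greater than $2^{-j-k}$. In each of (a)--(c) we give, for all large~$j$, closed sets which meet $P_j$ in positive measure and whose labels are bounded by a finite-change function of~$j$. Claim~\ref{clm:escape} then finishes the proof.

For (a), let $n(j)$ be least such that $\leb(U_{n(j)})\le 2^{-j-k}$, and use $Q\setminus U_{n(j)}$. The function $n(j)$ is finite-change by Lemma~\ref{lem:fc}(c).

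For (b), let $E_L$ be the union of the cylinders of length $L$ contained in $C^{\bar u}_n$. By Lemma~\ref{lem:fc}(d), there is a finite-change function $L(j)$ with $\leb(C^{\bar u}_n\setminus E_{L(j)})\le 2^{-j-k}$. For large $j$ we have $P_j\subseteq C^{\bar u}_n$, so we can use $Q\cap E_{L(j)}$. Its label is bounded by a computable function of~$L(j)$, since there are only finitely many sets of strings of that length.

For (c), at least two cylinders $[\s]$ of length $j+k$ meet $P_j$ in positive measure. The labels of the sets $Q\cap[\s]$ are bounded by a computable function of~$j$.

For (d), fix $a$ such that $\MM(B^{i+1}\rest n)\ge 2^{-a}d_{i+1}(n)$ for all~$n$. Let $m=m(i+1,j)$ and $u=j+a$. Then $\MM(B^{i+1}\rest m)>2^{-u}$, so $C^{i+1,u}_{B^{i+1}\rest m}=2^\w$. Hence
\[ Q\cap C^{\bar u^\frown u}_m=Q\cap C^{\bar u}_m, \]
which has positive measure. The label is a computable function of~$j$, so Claim~\ref{clm:escape} applies with $i+1$ in place of~$i$. The same argument, starting with $Q=2^\w$ and the empty tuple, gives the initial condition.
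\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficiency}]
Fix an effective list of all nested sequences of uniformly higher effectively open sets. We define conditions $(Q^\tau,\bar u^\tau)$ for $\tau\in2^{<\w}$, starting with the initial condition of Claim~\ref{clm:extend}. Given the condition for a string $\tau$ of length~$e$, we apply in turn:
\begin{itemize}
\item part (a) to the $e^{\text{th}}$ sequence, if its intersection is null;
\item part (b) with $n=e$;
\item part (d), if the tuple has length less than~$I$;
\item part (c), with strings longer than~$e$.
\end{itemize}
This gives the conditions for $\tau0$ and~$\tau1$.

Let $Y\in2^\w$. The sets $Q^{Y\rest e}$ are non-empty, closed and decreasing, and their diameters tend to~$0$. So their intersection consists of a single sequence~$X_Y$. By the first step, $X_Y$ is higher weakly 2-random. The tuples $\bar u^{Y\rest e}$ determine a sequence $\seq{u_l}_{l<I}$. By the second step, $X_Y\in C^{l,u_l}_{B^l\rest e}$ for all large~$e$, and hence for all~$e$. By Claim~\ref{clm:decode}, $X_Y$ computes every~$B^l$.

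Suppose that $\bigoplus_l B^l\le_h O$. The measures of higher effectively open sets are uniformly computable from~$O$, and hence so are the measures of their differences. So being a condition is arithmetical in $O\oplus\bigoplus_l B^l$, as are the other requirements on our choices. Making the least choice at each step, we get a system of conditions which is hyperarithmetic in~$O$. Thus $X_Y\oplus O\equiv_h Y\oplus O$. Since $X_Y$ computes~$B^0$, we have $O\le_h X_Y$. Therefore $X_Y\equiv_h Y\oplus O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:necessity}. For (2)$\Rightarrow$(3), the set $B$ is higher $K$-trivial by Proposition~\ref{prop:trivial}. So $B\le_{\mathrm T}O$, and we apply Proposition~\ref{prop:sufficiency} with $I=1$. The implication (3)$\Rightarrow$(1) follows from parts (d) and~(f) of Fact~\ref{fact}.
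\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joins}(1)]
We may assume that $\mathcal B$ has a non-hyperarithmetic member. By Theorem~\ref{thm:main} all members of $\mathcal B$ are higher $K$-trivial, so we can list the non-hyperarithmetic ones as~$\seq{B^l}$. Each $J^i$ is finite-change and is computed by some member of~$\mathcal B$. By Theorem~\ref{thm:main} it has an escaping margin. Now apply Proposition~\ref{prop:sufficiency}.
\end{proof}

\begin{remark}
The sequence built in \cite{BGM} is Turing reducible to~$O$. We can arrange this too when $I=1$ and $B=B^0$ has a dominant margin. By Lemma~\ref{lem:rate}, $d_B\ge\epsilon\sqrt{\cost}$ for some rational $\epsilon>0$. By Claim~\ref{clm:sustain}, a label $x=\seq{q,\bar u}$ gives a condition if and only if, for some~$m$, $\leb(Q_q\cap C^{\bar u}_m)>0$ and $\epsilon\,\cost(m)^{-1/2}>b2^{2x+1}$. This is c.e.\ in~$O$. Also, $O$ decides which sequences on our list have null intersection. So $O$ can find the extensions given by Claim~\ref{clm:extend}, and we get $X_Y\oplus O\equiv_{\mathrm T}Y\oplus O$.
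\end{remark}

\section{Dominant margins}

In this section we prove the equivalence in Theorem~\ref{thm:dominant}.

\begin{lemma}\label{lem:captured}
Let $B$ be higher $K$-trivial, and let $\seq{U_n}$ be a higher weak 2-test with $\leb(U_n)\le^\times d_B(n)$. Then every higher ML-random sequence in $\bigcap_n U_n$ computes~$B$.
\end{lemma}

\begin{proof}
Fix $k$ such that $\leb(U_n)<k\,d_B(n)$ for all~$n$. Let $C_\beta=2^\w$ for the empty string, and for $\beta$ of length $n+1$ let
\[ C_\beta=(C_{\beta\rest n}\cap U_{n+1})[k\MM(\beta)]. \]
By induction, $C_{B\rest n}=U_n$ for all $n\ge1$. Apply Lemma~\ref{lem:decode}.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:dominant}]
(1)$\Rightarrow$(2). By Proposition~\ref{prop:trivial}, $B$ is higher $K$-trivial. By Lemma~\ref{lem:rate}, $\leb(U_n)\le^\times d_B(n)$ for every higher weak 2-test $\seq{U_n}$. Apply Lemma~\ref{lem:captured}.

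(2)$\Rightarrow$(3). No finite-change sequence is higher weakly 2-random. This is part of \cite[Proposition~5.1]{BGM}; it also follows from Lemma~\ref{lem:tests} with $G_{j,\beta}=[\beta]$ and $u(j)=j$.

(3)$\Rightarrow$(1). Let $\Omega_0\oplus\Omega_1$ be a higher left-c.e., higher ML-random sequence. Both halves are finite-change, so both compute~$B$. By Fact~\ref{fact}(b), $\Omega_1$ is higher $\Omega_0$-ML-random, and hence higher $B$-ML-random. So $B$ is higher $K$-trivial, and therefore finite-change.

Suppose that $\rho_B$ is not dominant. By Lemma~\ref{lem:rate}(c), neither is~$f_B$. So there is a non-decreasing finite-change function $g$ such that $f_B(j)\le g(j)$ for infinitely many~$j$. Then $d_B(g(4k+3))\le 2^{-4k}$ for infinitely many~$k$. Let $\seq{\Phi_e}$ list the $\Pi^1_1$ functionals, and let
\[ G_k=\bigcup_{e\le k}\Bigl(\Phi_e^{-1}[B\rest{g(4k+3)}]\Bigr)\bigl[2^{-3k-4}\bigr]. \]
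Then $\leb(G_k)\le 2^{-2k-3}$, and $G_k$ has an index which is a finite-change function of~$k$. If $\leb(\Phi_e^{-1}[\beta])\le^\times\MM(\beta)$, then for infinitely many $k$ the set $\Phi_e^{-1}[B\rest{g(4k+3)}]$ has measure less than $2^{-3k-4}$, and so is contained in~$G_k$. By Fact~\ref{fact}(a), every sequence which computes $B$ lies in some~$G_k$.

Let $V_0$ be a component of the universal higher ML-test with $\leb(V_0)\le1/2$, and let $V_{k+1}=V_k\cup G_k$. We define $X$ so that $\leb(V_k\mid X\rest k)\le 1-2^{-k-1}$ for all~$k$. Given $X\rest k$, we have
\[ \leb(V_{k+1}\mid X\rest k)\le 1-2^{-k-1}+2^{-k-3}\le 1-2^{-k-2}. \]
Let $X(k)=1$ if $\leb(V_{k+1}\mid (X\rest k)^\frown 0)>1-2^{-k-2}$, and let $X(k)=0$ otherwise. This maintains the bound. The question asked is $\Pi^1_1$ in $X\rest k$ and an index for~$V_{k+1}$, so $X$ is finite-change by Lemma~\ref{lem:fc}(b).

The sets $V_k$ are open and increasing, so the bounds imply that $X$ lies in none of them. Thus $X$ is higher ML-random and does not compute~$B$, contradicting~(3).
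\end{proof}

\section{$\Pi^1_1$ sets with prescribed margins}\label{sec:examples}

The remaining results all come from one construction. Let $\seq{g_e}$ be an effective list of the higher left-c.e.\ functions from $\w$ to $\w\cup\{\infty\}$. The approximations $g_{e,s}(i)$ are non-decreasing in~$s$. They reach their final value at some stage; when this value is~$\infty$, this holds by admissibility.

Let $D_s(k)$ be the maximum of $k$ and the finite values among the $g_{e,s}(i)$, for $e,i\le k$. These functions converge to a function~$D$. Let $s(k)$ be the first stage by which we have seen all true statements of the forms ``$g_e(i)>n$'' and ``$g_e(i)=\infty$'', for $e,i,n\le k$. There are at most $(k+2)^3$ statements of these forms.

\begin{lemma}\label{lem:build}
Let $\seq{r_s}$ be a $\wock$-computable approximation of a function $r\colon\w\to\w$. There are a non-hyperarithmetic $\Pi^1_1$ set~$B$, a finite-change function~$h$, and some $\epsilon>0$ such that:
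\begin{enumerate}
\item[(a)] $f_B(j)\le h(j,r(j))$ for all $j$.
\item[(b)] If $e,i\le k$, $g_e(i)<\infty$, and $r_s(j)\ge g_{e,s}(i)$ for all $j\ge k$ and all $s\ge s(k)$, then $d_B(g_e(i))\ge\epsilon4^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tasks are the natural numbers. At a stage $s$ which attends to~$j$, let $x$ be the least element of the column $\w^{[j]}$ which is at least $r_s(j)$ and is greater than every element of $B_s\cap\w^{[j]}$. If $\MM_s(B_s\rest{x+1})>2^{-j}$, then $j$ \emph{acts} by enumerating $x$ into~$B$.

The strings $B_s\rest{x+1}$ at the actions of $j$ are pairwise incomparable: each has a~$0$ in its last place, where all later ones have a~$1$. So $j$ acts fewer than $2^j$ times. In particular, the number $x$ always exists.

Let $h(j,y)-1$ be the least element of $\w^{[j]}$ which is at least $y$ and is greater than every element of $B\cap\w^{[j]}$. The function $h$ is higher left-c.e. We have $d_B(h(j,r(j)))\le 2^{-j}$, since otherwise $j$ would act at all late stages attending to it. This shows that $B$ is not hyperarithmetic, and proves~(a).

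For (b), consider tuples $(k,e,i,a,a')$ with $e,i\le k$, $a<2^k$ and $a'\le(k+2)^3$. For each of them we run the following procedure. Wait until the numbers $j<k$ have acted at least $a$ times in total, and at least $a'$ of the statements defining $s(k)$ have been seen. From then on, at each stage $s$ at which $g_{e,s}(i)$ is finite, enumerate $B_s\rest{g_{e,s}(i)}$ and its initial segments, provided that this string is comparable with all strings enumerated so far.

The result is a $\Pi^1_1$ chain closed under initial segments, so its characteristic function is a higher c.e.\ continuous semi-measure. Give it weight~$4^{-k}$. The sum of the weights is finite. So there is some $\epsilon>0$ such that $\MM(\beta)\ge\epsilon4^{-k}$ whenever $\beta$ is enumerated for a tuple beginning with~$k$.

Suppose that $k,e,i$ satisfy the hypothesis of~(b). Let $a$ be the total number of actions of the numbers $j<k$, and let $a'$ be the number of true statements. After the wait, any number entering $B$ at a stage~$s'$ is at least $r_{s'}(j)\ge g_{e,s'}(i)$, for some $j\ge k$. So every string enumerated by the procedure is an initial segment of~$B$, and eventually $B\rest{g_e(i)}$ is enumerated.
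\end{proof}

\subsection{A dominant margin}

\begin{proof}[Proof of the existence statement in Theorem~\ref{thm:dominant}]
Apply Lemma~\ref{lem:build} with $r_s=D_s$. Let $g$ be a non-decreasing higher left-c.e.\ function, and choose $e$ such that $g_e(k)=g(3k+2)$. For $k\ge e$ the hypothesis of~(b) holds with $i=k$. So for all large~$k$,
\[ d_B(g(3k+2))\ge\epsilon4^{-k}>2^{-3k}. \]
Hence $f_B(j)>g(j)$ for $3k\le j\le 3k+2$. Thus $f_B$ is dominant, and by Lemma~\ref{lem:rate}(c) so is~$\rho_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
A higher weakly 2-random sequence is $\Delta^1_1$-random. So if it is not $\Pi^1_1$-random, it is hyperarithmetically above~$O$.

For the converse, consider the non-hyperarithmetic sets with dominant margins. There are such sets, and they are higher $K$-trivial, so Turing reducible to~$O$. Having a dominant margin is a property of~$B$ which is arithmetical in $O\oplus B$. So these sets have a listing $\seq{B^l}$ which is arithmetical in~$O$. By Theorem~\ref{thm:dominant}, their finite joins have dominant margins. Proposition~\ref{prop:sufficiency} gives, in every hyperdegree above that of~$O$, a higher weakly 2-random sequence which computes them all. Since it computes~$B^0$, it is not $\Pi^1_1$-random.
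\end{proof}

\subsection{Margins which do not escape}

Suppose that the positive reals $b_n$ are uniformly higher left-c.e.\ and decrease to~$0$. By Lemma~\ref{lem:fc}(c) there is a finite-valued, non-decreasing $g_e$ such that $b_{g_e(k)}\le4^{-k}$. Let $g^*_s(j)=\max_{i\le j}g_{e,s}(i)$. We observe that in Lemma~\ref{lem:build},
\begin{equation}\label{eq:lower}
\text{if } r_s\ge g^*_s \text{ for all } s, \text{ then } d_B(n)\ge^\times b_n.
\end{equation}
Indeed, given a large $n$, take $k>e$ with $g_e(k-1)<n\le g_e(k)$. Then $b_n\le 4^{-k+1}$, while $d_B(n)\ge\epsilon4^{-k}$ by part~(b) of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
One direction is Proposition~\ref{prop:necessity}. For the other, let $X$ be higher ML-random and captured by a higher weak 2-test $\seq{U_n}$. Let $b_n=\leb(U_n)+\cost(n)^{1/4}$, and apply Lemma~\ref{lem:build} with $r_s=g^*_s$.

By \eqref{eq:lower} we have $\cost\le^\times d_B^4$, and so $\rho_B(j)\ge^\times 8^j$. By Proposition~\ref{prop:trivial}, $B$ is higher $K$-trivial. Also $\leb(U_n)\le^\times d_B(n)$, so $X$ computes $B$ by Lemma~\ref{lem:captured}. On the other hand $f_B(j)\le h(j,g_e(j))$, which is a finite-change bound. By Lemma~\ref{lem:rate}(a), the margin of $B$ is not escaping.
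\end{proof}

\subsection{Joins}

To finish, we build two sets whose margins are large in alternate intervals.

\begin{proof}[Proof of Theorem~\ref{thm:joins}(2)]
Define $g^*_s$ as above from $b_n=\sqrt{\cost(n)}$, and let $g^*$ be its limit, a finite-change function. Let $k_{0,s}=0$ and $k_{l+1,s}=D_s(k_{l,s})+1$. These numbers increase strictly with~$l$, and converge in~$s$ to numbers~$k_l$. For $z\in\{0,1\}$ and $k_{l,s}\le j<k_{l+1,s}$, let
\[ r^z_s(j)=\begin{cases} \max\{g^*_s(j),\,k_{l+1,s}\} & \text{if } l\equiv z \pmod 2,\\ \max\{g^*_s(j),\,j\} & \text{otherwise.}\end{cases} \]
Let $B^z$ and $h^z$ be given by Lemma~\ref{lem:build} for $\seq{r^z_s}$. By \eqref{eq:lower}, $d_{B^z}\ge^\times\sqrt{\cost}$.

We show that $B^z$ has an escaping margin. Let $k=k_l$ with $l\equiv z\pmod 2$, and let $s\ge s(k)$. Suppose that $l'<l$ and $e,i\le k_{l'}$. Then $g_e(i)$ is either infinite or less than~$k$, and so $g_{e,s}(i)=g_e(i)$. By induction on $l'$ it follows that $k_{l,s}=k$. Since always $r^z_s(j)\ge j$, we get
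\[ r^z_s(j)\ge k_{l+1,s}>D_s(k)\qquad\text{for all } j\ge k. \]
So the hypothesis of Lemma~\ref{lem:build}(b) holds for $i=k$ and every finite-valued $g_e$ with $e\le k$.

Given a higher left-c.e.\ function~$g$, choose $e$ such that $g_e(k)=g(3k)$. For all large $k$ of the form above, $d_{B^z}(g(3k))\ge\epsilon4^{-k}>2^{-3k}$, that is, $f_{B^z}(3k)>g(3k)$. So $f_{B^z}$ is escaping, and by Lemma~\ref{lem:rate}(b) so is $\rho_{B^z}$. By Theorem~\ref{thm:main}, each $B^z$ is computed by a higher weakly 2-random sequence.

Now let $J=B^0\oplus B^1$. For every $j$ there is some $z$ with $r^z(j)=\max\{g^*(j),j\}$. Hence $\min_z f_{B^z}(j)$ is bounded by the finite-change function $\max_z h^z(j,\max\{g^*(j),j\})$. There is a constant $a$ such that $d_J(2n)\le 2^a d_{B^z}(n)$ for all $n$ and both~$z$. Therefore $f_J(j)\le 2\min_z f_{B^z}(j+a)$. So $f_J$ is not escaping, and by Lemma~\ref{lem:rate}(a) neither is~$\rho_J$. As $J$ is $\Pi^1_1$, Theorem~\ref{thm:main} shows that no higher weakly 2-random sequence computes it.
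\end{proof}

\end{document}
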